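# Multipoint interfacial correlation functions in two dimensions. Finite-size corrections to all orders and exact lattice results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the complete finite-size expansion of the $n$-point order parameter correlation functions on a strip of width $R$ crossed by an interface. For the square-lattice Ising model at any subcritical temperature, we prove that an explicit one-kink formula gives these functions up to errors exponentially small in the distances between spins, and we bound the remainder of the expansion at every order. The term of order $1/R$ is found in closed form for the parallel, rhomboidal and rectangular four-point functions.

## 1 Introduction

An interface between coexisting phases carries correlations over distances far larger than the bulk correlation length $\xi$ [1]. In two dimensions this effect can be studied exactly. Abraham and Reed obtained the magnetization profile of the Ising model from the transfer matrix [2]; see [3] for accounts of the method. The rescaled interface is also known to converge to a Brownian bridge in the Ising and Potts models [4].

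Field theory extends this picture to other universality classes. It gives the profile [5], the two-point function [6] and the $n$-point functions [7] as Brownian bridge averages, together with an interface structure correction of order $R^{-1/2}$. Squarcini and Tinti evaluated the leading term for two- and three-point functions [8] and for four spins in three symmetric arrangements [9].

In the Ising model the $R^{-1/2}$ term vanishes, so the accuracy of [9] is limited by an undetermined term of order $R^{-1}$. Contributions of this order are discussed in [6, 7] and, for the profile, in [8]. The idea of a systematic expansion in $\sqrt{\xi/R}$ appears in [7]. We are not aware of an explicit $R^{-1}$ term for a four-point function, or of a lattice proof of such an expansion. Moreover, two of the arrangements in [9] contain spins at equal height, where the spectral argument for discarding multi-kink states does not apply.

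Here we settle these points. Our main result concerns the lattice Ising model at every $T<T_c$, with any number of well separated spins in any arrangement. We prove a formula for their correlation function with exponentially small error, and an expansion to all orders in $1/R$. For the three four-point functions of [9], our closed forms reduce the error from $O(R^{-1})$ to $O(R^{-2})$. Within field theory, the same expansion covers the other universality classes with a single interface. It also corrects the $R^{-1}$ term of the profile stated in the preprint [8].

Sec. 2 derives the expansion from the one-kink formula and evaluates it for the three arrangements. Sec. 3 states and proves the lattice results, and Sec. 4 concludes. Appendix A contains the calculations omitted from Sec. 2.

## 2 Interfacial correlations

The system occupies the strip $|y|<R/2$, whose edges favor phase $a$ for $x<0$ and phase $b$ for $x>0$. We place $n$ order parameter fields at points $(x_j,y_j)$, labelled by increasing height. We set $y_0=-R/2$, $y_{n+1}=R/2$ and $t_j=y_{j+1}-y_j$. The one-kink contribution to the correlation function is

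$$
G_n=\frac1{\mathcal Z}\int\prod_{j=0}^n\frac{dp_j}{2\pi}e^{-t_j\gamma(p_j)}\;\varphi(p_0)\varphi(p_n)\prod_{j=1}^n\mathcal M_{x_j}(p_j,p_{j-1}),\qquad \mathcal Z=\int\frac{dp}{2\pi}\varphi^2e^{-R\gamma},
\tag{2.1}
$$

with

$$
\mathcal M_x(p,q)=2\pi\tilde\sigma\,\delta(p-q)+Me^{-i(p-q)x}\,\mathcal K(p,q)\,\mathrm{PV}\frac{2i}{p-q},\qquad \mathcal K(p,p)=1 .
\tag{2.2}
$$

Here $\gamma(p)$ is the kink energy and $\varphi(p)$ is its boundary amplitude. The constants are $\tilde\sigma=(\langle\sigma\rangle_a+\langle\sigma\rangle_b)/2$ and $M=(\langle\sigma\rangle_b-\langle\sigma\rangle_a)/2$. At small momenta we write

$$
\gamma=m+\frac{p^2}{2\Gamma}-\gamma_4p^4+\dots,\quad \varphi=1+\varphi_2p^2+\dots,\quad \mathcal K=1-iw_1(p-q)+w_2(p-q)^2+\dots
\tag{2.3}
$$

In field theory, (2.1) is the starting point of [5–7], rewritten in momentum variables. The omitted states are exponentially suppressed when all $t_j\gg\xi$. With $p=m\sinh\theta$ one has $\gamma=m\cosh\theta$ and $\varphi=f(\theta)/\sqrt{\cosh\theta}$, where $f=1+f_2\theta^2+\dots$ is taken to be even, as in those works. The second term of (2.2) at $x=0$ equals $F(\theta-\theta')/\sqrt{\gamma(p)\gamma(q)}$, with form factor $F(\theta)=2iM/\theta+c_0+ic_1\theta+\dots$. Since

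$$
\frac{p-q}{(\theta-\theta')\sqrt{\gamma(p)\gamma(q)}}=1-\frac{(\theta-\theta')^2}{12}+\dots,
$$

we find

$$
\Gamma=m,\quad \gamma_4=\frac1{8m^3},\quad \varphi_2=\frac{f_2-\frac14}{m^2},\quad w_1=\frac{c_0}{2Mm},\quad w_2=\frac1{m^2}\Big(\frac{c_1}{2M}-\frac1{12}\Big).
\tag{2.4}
$$

The lattice Ising model has different data, which are derived in Sec. 3.

We use the rescaled variables

$$
\lambda=\sqrt{R/(2\Gamma)},\quad \eta_j=x_j/\lambda,\quad \tau_j=2y_j/R,\quad \Delta_j=\tau_{j+1}-\tau_j,\quad k_j=\lambda p_j,
$$

and write $\partial_j=\partial/\partial\eta_j$. For now all $\Delta_j$ are positive. If $\gamma$ is truncated at second order and $\varphi=\mathcal K=1$, then (2.1) is a product of heat kernels and step functions. This gives the leading term of [7],

$$
G_n^{(0)}=\mathbb E\prod_{j=1}^n\big[\tilde\sigma+M\,\mathrm{sign}(\eta_j-u(\tau_j))\big],
\tag{2.5}
$$

where $u$ is the Brownian bridge with covariance $(1+\tau)(1-\tau')/2$ for $\tau\le\tau'$. The exact integrand differs from the truncated one by the factor

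$$
\mathcal W(p_0,\dots,p_n)=\varphi(p_0)\varphi(p_n)\prod_{j=0}^ne^{-t_j[\gamma(p_j)-m-p_j^2/(2\Gamma)]}\prod_{j=1}^n\mathcal K(p_j,p_{j-1}).
$$

At fixed $k_j$, each order of $\mathcal W$ in $R^{-1/2}$ is a polynomial in the momenta, as in the Edgeworth expansion for random walks [10].

To evaluate these polynomial insertions, we change variables to $z=\frac12\sum_j\Delta_jk_j$ and $q_l=k_l-k_{l-1}$. The Gaussian weight becomes $e^{-z^2}$ times a function of the $q_l$. The positions enter only through $e^{-iq_l\eta_l}$, so $q_l$ acts as $i\partial_l$. Hence $k_j$ acts as $z+iL_j$, where

$$
L_j=\sum_{l\le j}\frac{1+\tau_l}2\,\partial_l-\sum_{l>j}\frac{1-\tau_l}2\,\partial_l .
$$

The whole asymptotic series is therefore generated from its first term:

$$
G_n\sim\frac{\int dz\,e^{-z^2}\,\mathcal W\big(\frac{z+iL_0}\lambda,\dots,\frac{z+iL_n}\lambda\big)}{\int dz\,e^{-z^2}\,\mathcal W\big(\frac z\lambda,\dots,\frac z\lambda\big)}\;G_n^{(0)} .
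\tag{2.6}
$$

Here $\mathcal W$ is expanded in powers of $R^{-1/2}$ before integration.

The $z$-averages of $(z+iL)^2$ and $(z+iL)^4$ are $\frac12-L^2$ and $\frac34-3L^2+L^4$. The constants cancel against the denominator, leaving

$$
G_n=\Big[1+\frac{w_1}\lambda\sum_j\partial_j+\frac{w_1^2}{\lambda^2}\sum_{j<l}\partial_j\partial_l+\frac{\mathcal L}R\Big]G_n^{(0)}+O(R^{-3/2}),
\tag{2.7}
$$

$$
\mathcal L=g_4\sum_{j=0}^n\Delta_j\,(L_j^4-3L_j^2)-g_b\,(L_0^2+L_n^2)-g_\sigma\sum_{j=1}^n\partial_j^2,
\tag{2.8}
$$

with $g_4=2\Gamma^2\gamma_4$, $g_b=2\Gamma\varphi_2$ and $g_\sigma=2\Gamma w_2$. The term linear in $w_1$ is the structure correction of [5, 7].

From now on we take the case of Ising symmetry, where $\tilde\sigma=0$ and $\mathcal K(-p,-q)=\mathcal K(p,q)$. Only integer powers of $1/R$ then occur:

$$
\frac{G_n}{M^n}=\mathcal G+\frac{\mathcal H}R+O(R^{-2}),\qquad \mathcal G=\mathbb E\prod_j\mathrm{sign}(\eta_j-u(\tau_j)),\qquad \mathcal H=\mathcal L\mathcal G .
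\tag{2.9}
$$

The quartic term in (2.8) can be simplified. The derivative $\partial_j$ pins the bridge at $(\eta_j,\tau_j)$, so the Markov property gives $\partial_j\mathcal G=\Psi_-(\eta_j)\Psi_+(\eta_j)$. Up to constant factors, $\Psi_\mp(\eta)$ is $e^{-\eta^2/[2(1\pm\tau_j)]}$ times the average of the signs below ($-$) or above ($+$) the $j$-th point, given $u(\tau_j)=\eta$. Appendix A.3 shows that

$$
\mathcal H=-B\sum_{j,l}\frac{1+\tau_j\tau_l}2\,\partial_j\partial_l\mathcal G-C\sum_j\partial_j^2\mathcal G+A\sum_j\eta_j\mathcal E_j,
\tag{2.10}
$$

where

$$
\mathcal E_j=\Psi_-'\Psi_+'-\Psi_-''\Psi_+-\Psi_-\Psi_+'',\qquad A=g_4,\quad B=g_b+\tfrac32g_4,\quad C=g_\sigma+\tfrac12g_4 .
\tag{2.11}
$$

Gaussian conditioning on $u(\tau_j)=\eta_j$ also gives the identity

$$
\sum_l\mathrm{Cov}\big(u(\tau_j),u(\tau_l)\big)\,\partial_l\partial_j\mathcal G=-\eta_j\,\partial_j\mathcal G .
\tag{2.12}
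$$

For one spin, $\mathcal G=\mathrm{erf}(\chi)$ with $\chi=\eta/\kappa$ and $\kappa=\sqrt{1-\tau^2}$. In this case (2.10) gives

$$
\mathcal H_1=\frac{\chi e^{-\chi^2}}{\sqrt\pi\,\kappa^2}\Big[2B(1+\tau^2)+4C+A\big(4-2(1+3\tau^2)\chi^2\big)\Big].
\tag{2.13}
$$

The scaling Ising model has $F=iM\coth(\theta/2)$ and $f_2=3/8$ [8]. Thus $(A,B,C)=(2,5,1)/(8m)$ and

$$
\frac{\langle\sigma(x,0)\rangle_{-+}}M=\mathrm{erf}(\eta)+\frac{\eta e^{-\eta^2}}{\sqrt\pi\,mR}\Big(\frac{11}4-\frac{\eta^2}2\Big)+O(R^{-2}).
\tag{2.14}
$$

Eq. (2.27) of the preprint [8] has the constant $13/6$ in place of the bracket. That value results from expanding $f$ and $F$ while keeping the exponent Gaussian. However, the quartic term of $mR\cosh\theta$ and the cubic term of $mx\sinh\theta$ contribute at the same order.

As a direct check, the slope of (2.1) at the origin factorizes as $2mMI_0I_1/Z$. Here $I_l=\int\frac{d\theta}{2\pi}f\cosh^l\!\theta\,e^{-\frac{mR}2\cosh\theta}$ and $Z=\int\frac{d\theta}{2\pi}f^2e^{-mR\cosh\theta}$. Its relative correction is $(\frac12+\frac32-\frac58)/(mR)=11/(8mR)$, in agreement with (2.14).

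### 2.1 Parallel correlation function

Let all $\eta_j=0$. The last term of (2.10) vanishes, and (2.12) expresses each $\partial_j^2\mathcal G$ through mixed derivatives. For $j<l$ these are

$$
\partial_j\partial_l\mathcal G=\frac2\pi\sqrt{\frac2{(1+\tau_j)(\tau_l-\tau_j)(1-\tau_l)}}\;\mathcal G_{[0,j]}\,\mathcal G_{[j,l]}\,\mathcal G_{[l,n+1]} .
$$

The factor $\mathcal G_{[j,l]}$ is the average of the signs strictly between $\tau_j$ and $\tau_l$, for a bridge vanishing at those two times. Collecting terms, we obtain for every $n$

$$
\mathcal H=\sum_{1\le j<l\le n}h(\tau_j,\tau_l)\,\mathcal G_{[0,j]}\,\mathcal G_{[j,l]}\,\mathcal G_{[l,n+1]},
\tag{2.15}
$$

$$
h(\tau,\tau')=\frac2\pi\sqrt{\frac2{(1+\tau)(\tau'-\tau)(1-\tau')}}\left[C\Big(\frac{1+\tau}{1+\tau'}+\frac{1-\tau'}{1-\tau}\Big)-\frac B2(\tau'-\tau)\Big(\frac{1-\tau'}{1+\tau'}+\frac{1+\tau}{1-\tau}\Big)\right].
$$

A factor containing an odd number of signs vanishes. For four spins only three terms remain, and the correction is elementary:

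$$
\mathcal H_\parallel=h(\tau_1,\tau_2)\,\mathcal G_{[2,5]}+h(\tau_3,\tau_4)\,\mathcal G_{[0,3]}+h(\tau_1,\tau_4)\,\mathcal G_{[1,4]},
\tag{2.16}
$$

$$
\mathcal G_{[j,j+3]}=\frac2\pi\sin^{-1}\sqrt{\frac{\Delta_j\Delta_{j+2}}{(\Delta_j+\Delta_{j+1})(\Delta_{j+1}+\Delta_{j+2})}} .
$$

A theorem of Sparre Andersen [11] provides a check. For a bridge with exchangeable increments and no ties, the number of positive partial sums is uniformly distributed. Four equally spaced signs therefore have average product $1/5$, whatever the step distribution. So (2.16) should vanish for equal spacings when $g_b=g_\sigma=0$. It does: each $\mathcal G_{[j,j+3]}$ equals $1/3$, and $h(\tau_1,\tau_2)=h(\tau_3,\tau_4)=-\frac12h(\tau_1,\tau_4)$.

For later use we record

$$
h_\tau\equiv h(-\tau,\tau)=\frac{4\,(C-B\tau)}{\pi\sqrt\tau\,(1+\tau)} .
\tag{2.17}
$$

### 2.2 Rhomboidal correlation function

Consider $G_\diamond=\langle\sigma(0,y)\sigma(-x,0)\sigma(x,0)\sigma(0,-y)\rangle_{-+}$ with $x,y>0$. Two distant spins at equal height obey the reduction rule

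$$
\sigma(x,y)\,\sigma(x',y)\;\to\;M^2-M\sigma(x,y)+M\sigma(x',y),\qquad x>x' .
\tag{2.18}
$$

This is an identity for sharp steps. Sec. 3 proves that it holds on the lattice with exponentially small error, and hence at every order in $1/R$.

The rule expresses $G_\diamond$ through two- and three-point functions. Put $r=\sqrt{(1-\tau)/(2\tau)}$, $E=\mathrm{erf}(r\eta)$ and $E'=\partial_\eta E$. The leading term is that of [9],

$$
\mathcal G_\diamond=\frac2\pi\sin^{-1}\frac{1-\tau}{1+\tau}-\frac4{\sqrt\pi}\int_0^\eta du\,e^{-u^2}\mathrm{erf}^2(ru).
$$

The correction, computed in Appendix A.1, is

$$
\begin{aligned}
\mathcal H_\diamond={}&h_\tau\big[1-2\,\mathrm{erf}(\eta/\sqrt\tau)\big]-\frac{4e^{-\eta^2}}{\sqrt\pi}\Big\{\eta E^2\big[B+2C+A(2-\eta^2)\big]+A\eta E'^2\\
&+2EE'\Big[\frac{B\tau-C(2-\tau^2)}{1-\tau^2}+\frac{A\eta^2}\tau\Big]\Big\}.
\end{aligned}
\tag{2.19}
$$

As $\eta\to\infty$ this tends to $-h_\tau$, as clustering requires. As $\eta\to0$ it tends to $h_\tau$, which is also the limit of (2.16) when its two inner points merge.

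### 2.3 Rectangular correlation function

For four spins at $(\pm x,\pm y)$ with $x,y>0$, we apply (2.18) to both rows. In terms of Owen's function $T$, the leading term of [9] is

$$
\mathcal G_\square=5-4\,\mathrm{erf}(\chi)-16\,T(\sqrt2\chi,\sqrt\tau)-16\,T(\sqrt2\chi,1/\sqrt\tau).
$$

Appendix A.2 gives

$$
\begin{aligned}
\mathcal H_\square={}&4\mathcal H_1\big[\mathrm{erf}(\sqrt\tau\chi)-\mathrm{erfc}(\chi/\sqrt\tau)\big]+\frac{8e^{-\chi^2}}{\pi\sqrt\tau(1+\tau)}\Big\{e^{-\tau\chi^2}\big[C-B\tau+2A\tau\chi^2\big]\\
&-e^{-\chi^2/\tau}\big[C-B\tau+A(3\tau-\tau^{-1})\chi^2\big]\Big\},
\end{aligned}
\tag{2.20}
$$

with $\mathcal H_1$ from (2.13). This vanishes both as $\chi\to0$ and as $\chi\to\infty$. The corrections (2.19) and (2.20) grow like $\tau^{-1/2}$ at small $\tau$, which is where [9] reports deviations from the leading term.

## 3 Lattice results

We now take the nearest-neighbor Ising model with sites $x\in\mathbb Z$ and $y=-R/2,\dots,R/2$. The two outer rows are fixed to $\mathrm{sign}(x)$, with $\mathrm{sign}(0)=0$. Let $K=J/T$, $e^{-2K^*}=\tanh K$ and $T<T_c$. Put $m=2(K-K^*)>0$, and let $M=(1-\sinh^{-4}2K)^{1/8}$ be the spontaneous magnetization [12]. For $|p|\le\pi$ define

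$$
\cosh\gamma=\cosh m+1-\cos p,\qquad \sin\omega=\frac{\sin p}{\sinh2K\,\sinh\gamma},\qquad \varphi=\frac{\cos(p/2)}{\cos(\omega/2)},
\tag{3.1}
$$

with $\gamma>0$ and $|\omega|<\pi/2$.

Kinks sit at $u\in\mathbb Z+\frac12$. We identify a square-summable sequence $\psi_u$ with its Fourier transform $\sum_u\psi_ue^{-ipu}$. Let $S_x$ be multiplication by $\mathrm{sign}(x-u)$, and set

$$
\Lambda_x=\tfrac12\big(WS_xW^{-1}+W^{-1}S_xW\big),\qquad W=\sqrt{\coth(\gamma/2)},
$$

$$
G_n=M^n\,\frac{\big(\varphi,\;e^{-t_n\gamma}\Lambda_{x_n}e^{-t_{n-1}\gamma}\cdots\Lambda_{x_1}e^{-t_0\gamma}\varphi\big)}{(\varphi,\,e^{-R\gamma}\varphi)} .
\tag{3.2}
$$

The Fourier kernel of $S_x$ is $ie^{-i(p-q)x}/\sin\frac{p-q}2$, as a principal value. Hence (3.2) is (2.1) with $\tilde\sigma=0$ and

$$
\mathcal K(p,q)=\frac{(p-q)/2}{\sin\frac{p-q}2}\cdot\frac{\sinh\frac{\gamma(p)+\gamma(q)}2}{\sqrt{\sinh\gamma(p)\sinh\gamma(q)}} .
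\tag{3.3}
$$

**Theorem.** *Fix $T<T_c$, $n$ and $\tau_*<1$. Suppose that all $|\tau_j|\le\tau_*$ and that any two spins differ by at least $d$ in some coordinate, where $1\le d\le R$. There are $c,\epsilon_0>0$ such that the following estimates hold uniformly in $R$ and in the positions.*

*(i) The correlation function satisfies*

$$
\Big\langle\prod_j\sigma(x_j,y_j)\Big\rangle_{-+}=G_n+O(e^{-cd}).
\tag{3.4}
$$

*(ii) Let $(x,y)$ and $(x',y')$ be consecutive in height, with $x>x'$ and $|y-y'|\le\epsilon_0d$. Their product may be replaced by $M^2-M\sigma(x,y)+M\sigma(x',y')$, with error $O(e^{-cd})$.*

*(iii) If consecutive heights all differ by at least $\epsilon_0d$, then for every fixed $N$*

$$
M^{-n}\Big\langle\prod_j\sigma(x_j,y_j)\Big\rangle_{-+}=\sum_{l=0}^NR^{-l}\mathcal L^{(l)}\mathcal G+O(d^{-N-1}),
\tag{3.5}
$$

*where $\mathcal L^{(l)}$ is the coefficient of $R^{-l}$ in the operator (2.6). In particular $\mathcal L^{(0)}=1$ and $\mathcal L^{(1)}=\mathcal L$.*

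Repeated use of (ii) reduces every admissible arrangement to those covered by (iii). For the rhombus and the rectangle at fixed $\eta>0$ and $0<\tau<1$, we use (ii) with $d\propto\sqrt R$ and then (iii) with $d\propto R$. Thus

$$
G_q=M^4\Big[\mathcal G_q+\frac{\mathcal H_q}R\Big]+O(R^{-2}),\qquad q\in\{\parallel,\diamond,\square\}.
\tag{3.6}
$$

Expanding (3.1) and (3.3) fixes every constant:

$$
\Gamma=\sinh m,\quad g_4=\frac{\coth m}4+\frac{\sinh m}{12},\quad g_b=\frac1{4\sinh^22K\,\sinh m}-\frac{\sinh m}4,\quad g_\sigma=\frac{\sinh m}{12}.
\tag{3.7}
$$

As $m\to0$ these reproduce the scaling values of $A$, $B$ and $C$ in Sec. 2. At fixed temperature $\lambda$ contains $\sinh m$ rather than $m$, as is known for the profile [2].

The second factor in (3.3) differs from $1$ only at fourth order in the momenta. Through order $R^{-1}$ the spin therefore acts on the kink as a sharp lattice step.

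The proof uses free fermions and disorder operators [13]. The Wiener–Hopf treatment of the spin operator, and the resulting matrix element (3.3), go back to Abraham and to Palmer and Tracy [14]. We rederive what is needed. Chelkak and Izyurov [15] expressed ratios of spin correlations with different boundary conditions through a fermionic observable at criticality. We use the same idea below $T_c$ and control the observable by a multiple-reflection estimate.

### 3.1 Linear equations

We begin with a long finite strip whose outer columns are frozen. Let $X_x,Z_x$ be Pauli matrices. The transfer matrix is $V=V_h^{1/2}V_vV_h^{1/2}$, where $V_h=\exp(K\sum Z_xZ_{x+1})$ and $V_v=\exp(K^*\sum X_x)$. The last sum omits the frozen columns. Define

$$
\mu_u=\prod_{x>u}X_x,\qquad \zeta^L_u=Z_{u-1/2}\,\mu_u,\qquad \zeta^R_u=Z_{u+1/2}\,\mu_u,\qquad c_u^\pm=\tfrac12(\zeta_u^L\pm\zeta_u^R).
$$

The all-minus state $\Omega$ satisfies

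$$
c_u^-|\Omega\rangle=-\mu_u|\Omega\rangle,\quad \langle\Omega|c_u^+=-\langle\Omega|\mu_u,\quad \langle\Omega|c_u^-=0,\quad c_u^+c_v^-|\Omega\rangle=\delta_{uv}|\Omega\rangle .
\tag{3.8}
$$

Setting the central boundary spin to zero is equivalent to summing over its two values. The boundary states are therefore proportional to $c_0^-|\Omega\rangle$ and $\langle\Omega|c_0^+$, where $c_0^\pm=\frac12(c^\pm_{1/2}+c^\pm_{-1/2})$.

Cut the product $V^{t_n}Z_{x_n}\cdots Z_{x_1}V^{t_0}$ into an upper part $\mathcal O_2$ and a lower part $\mathcal O_1$, and put

$$
[\zeta]=\frac{\langle\Omega|\mathcal O_2\,\zeta\,\mathcal O_1\,c_0^-|\Omega\rangle}{\langle\Omega|V^R|\Omega\rangle}.
$$

The correlation function is the value of $[c_0^+]$ at the top, divided by the same quantity for $n=0$.

Each $[\zeta_u^{L,R}]$ is the average, with minus boundary conditions, of finitely many spins and a finite disorder line. It therefore has a limit on the infinite strip. The spins contribute only signs, so by Kramers–Wannier duality it is bounded by a constant times two-point functions of the dual high-temperature model. Hence it decays exponentially in $u$ and is square-summable.

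Moving the cut upward through $V$ replaces $\zeta$ by $V^{-1}\zeta V$. The Pauli algebra gives

$$
\begin{aligned}
V_h^{-1/2}\zeta_u^{L,R}V_h^{1/2}&=\cosh K\,\zeta_u^{L,R}-\sinh K\,\zeta_u^{R,L},\\
V_v^{-1}\zeta_u^LV_v&=\cosh2K^*\,\zeta_u^L+\sinh2K^*\,\zeta_{u-1}^R,\\
V_v^{-1}\zeta_u^RV_v&=\cosh2K^*\,\zeta_u^R+\sinh2K^*\,\zeta_{u+1}^L .
\end{aligned}
$$

In Fourier space, the pair $([\zeta^L],[\zeta^R])$ is thus multiplied by

$$
\begin{pmatrix}\cosh\gamma&-e^{i\omega}\sinh\gamma\\-e^{-i\omega}\sinh\gamma&\cosh\gamma\end{pmatrix},\qquad
e^{i\omega}\sinh\gamma=\frac{e^{2K}}2\big(1-e^{-m'+ip}\big)\big(1-e^{-m-ip}\big),
\tag{3.9}
$$

where $m'=2(K+K^*)$ and $\gamma,\omega$ are those of (3.1).

Put $U=e^{i\omega/2}$ and $\psi_{\uparrow,\downarrow}=\frac12(U^{-1}[\zeta^L]\pm U[\zeta^R])$. Then $\psi_\uparrow$ is multiplied by $e^{-\gamma}$ in each upward step, and $\psi_\downarrow$ by $e^{-\gamma}$ in each downward step. Moreover,

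$$
[c^+]=\cos\tfrac\omega2\,\psi_\uparrow+i\sin\tfrac\omega2\,\psi_\downarrow,\qquad [c^-]=i\sin\tfrac\omega2\,\psi_\uparrow+\cos\tfrac\omega2\,\psi_\downarrow .
$$

Let $G^-$ be the correlation function of the same spins with minus boundary conditions. By (3.8),

$$
\begin{aligned}
\text{bottom:}\quad&\psi_\uparrow=G^-\varphi-i\tan\tfrac\omega2\,\psi_\downarrow,\\
\text{top:}\quad&\psi_\downarrow=-i\tan\tfrac\omega2\,\psi_\uparrow,\qquad [c_0^+]=(\varphi,\psi_\uparrow).
\end{aligned}
\tag{3.10}
$$

Moving the cut through $Z_x$ multiplies both $[\zeta^L]$ and $[\zeta^R]$ by $-S$, where $S=S_x$. With primes denoting values above the spin,

$$
\psi_\uparrow'=-\alpha\psi_\uparrow-\beta\psi_\downarrow,\qquad \psi_\downarrow'=-\beta\psi_\uparrow-\alpha\psi_\downarrow,\qquad \alpha,\beta=\tfrac12\big(U^{-1}SU\pm USU^{-1}\big).
\tag{3.11}
$$

We claim that $\alpha^{-1}=\Lambda_x$. Let $\varrho(z)=(1-e^{-m'}z)/(1-e^{-m}z)$, which is analytic and nonzero in the closed unit disk. By (3.9), $\varrho(e^{ip})$ has phase $\omega$. Its modulus is proportional to $W^2$, because $\cosh m'=\cosh m+2$. Thus $UW\propto\varrho(e^{ip})^{1/2}$ and $W/U\propto\varrho(e^{-ip})^{1/2}$.

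It follows that $\Phi=(UW)^{\pm1}$ preserves sequences supported on $u<x$. This means $(1-S)\Phi(1+S)=0$, or $S\Phi S=\Phi+[\Phi,S]$. For $\Phi=(W/U)^{\pm1}$ we similarly have $S\Phi S=\Phi-[\Phi,S]$. The four terms of $4\alpha\Lambda_x$ are then

$$
\begin{aligned}
US(W/U)SW^{-1}&=1-WSW^{-1}+USU^{-1},\\
US(UW)^{-1}SW&=1+W^{-1}SW-USU^{-1},\\
U^{-1}S(UW)SW^{-1}&=1+WSW^{-1}-U^{-1}SU,\\
U^{-1}S(U/W)SW&=1-W^{-1}SW+U^{-1}SU .
\end{aligned}
$$

They sum to $4$. Since $\alpha$ and $\Lambda_x$ are self-adjoint, the claim follows.

The map (3.11) is its own inverse. Solving it for the waves that leave the spin gives

$$
\psi_\uparrow'=-\Lambda_x(\psi_\uparrow+\beta\psi_\downarrow'),\qquad \psi_\downarrow=-\Lambda_x(\psi_\downarrow'+\beta\psi_\uparrow).
\tag{3.12}
$$

### 3.2 Multiple reflections

By (3.12), the $j$-th spin transmits a wave with the operator $-\Lambda_{x_j}$ and reflects it with $\mathsf R_j=-\Lambda_{x_j}\beta_j$. The edges reflect with $\mathsf R_0=\mathsf R_{n+1}=-i\tan(\omega/2)$. For $l<j$ define

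$$
\mathsf T_{jl}=e^{-t_{j-1}\gamma}(-\Lambda_{x_{j-1}})\cdots(-\Lambda_{x_{l+1}})e^{-t_l\gamma},\qquad \|\mathsf T_{jl}\|=O\big(e^{-m(y_j-y_l)}\big).
$$

Let $v_j$ be the wave $\psi_\uparrow$ arriving at level $j$, for $1\le j\le n+1$. The downward wave arriving at level $l$ is $\sum_{k>l}\mathsf T_{kl}^\dagger\mathsf R_kv_k$. We obtain the exact system

$$
v_j=G^-\,\mathsf T_{j0}\,\varphi+\sum_{l<j}\sum_{k>l}\mathsf T_{jl}\,\mathsf R_l\mathsf T_{kl}^\dagger\mathsf R_k\,v_k .
\tag{3.13}
$$

The key estimate is that a double reflection is small for every direction of separation:

$$
e^{-m(y_k-y_l)}\,\big\|\mathsf R_l\mathsf T_{kl}^\dagger\mathsf R_k\big\|=O(e^{-cd}).
\tag{3.14}
$$

The bound on $\mathsf T_{kl}$ shows that the left side is $O(e^{-2m(y_k-y_l)})$. This proves (3.14) if one of the levels is an edge, or if $y_k-y_l\ge d$.

In the remaining case $|x_k-x_l|\ge d$. Choose $0<\epsilon<m$ so small that $U^{\pm1}$, $W^{\pm1}$ and $\gamma$ are analytic for $|\mathrm{Im}\,p|\le3\epsilon$, with $\mathrm{Re}\,\gamma\ge0$ there. The kernel of $[S_x,U^{\pm1}]$ decays exponentially and connects only points on opposite sides of $x$. Since $2\beta=U^{-1}[S,U]-U[S,U^{-1}]$, we get

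$$
\beta_{uv}=O\big(e^{-2\epsilon(|u-x|+|v-x|)}\big).
$$

Conjugation by $e^{\pm\epsilon u}$ leaves $S_x$ unchanged and shifts momenta by an imaginary amount $\epsilon$. It therefore keeps $\mathsf T_{kl}^\dagger\Lambda_{x_k}$ uniformly bounded. For $x_k>x_l$ we write

$$
\beta_l\mathsf T_{kl}^\dagger\Lambda_{x_k}\beta_k=e^{-\epsilon(x_k-x_l)}\big[\beta_le^{\epsilon(u-x_l)}\big]\big[e^{-\epsilon u}\mathsf T_{kl}^\dagger\Lambda_{x_k}e^{\epsilon u}\big]\big[e^{-\epsilon(u-x_k)}\beta_k\big].
$$

All three brackets are uniformly bounded. For $x_k<x_l$ we reverse the sign of $\epsilon$. This proves (3.14).

Now use the norm $\|v\|_*=\max_je^{m(y_j-y_0)}\|v_j\|$, and put $H=\gamma-m$. Since $H\ge cp^2$, we have $\|e^{-tH}\varphi\|=O(t^{-1/4})$. Both $t_0$ and $t_n$ are of order $R$, so the first term of (3.13) has norm $O(R^{-1/4})$. By (3.14), the double sum is an operator of norm $O(e^{-cd})$. For large $d$ it follows that $\|v\|_*=O(R^{-1/4})$.

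We pair the equation for $v_{n+1}$ with $\varphi$. Every $\mathsf T_{n+1,l}$ begins with $e^{-t_n\gamma}$, which supplies a second factor $R^{-1/4}$. Hence

$$
(\varphi,v_{n+1})=G^-\,(\varphi,\mathsf T_{n+1,0}\,\varphi)+O\big(R^{-1/2}e^{-mR}e^{-cd}\big).
\tag{3.15}
$$

The same estimate holds for $n=0$, where the main term $(\varphi,e^{-R\gamma}\varphi)$ is of exact order $R^{-1/2}e^{-mR}$.

It remains to determine $G^-$. For every $T<T_c$, the magnetization at the center of a box of side $\ell$ with plus boundary conditions is $M+O(e^{-c\ell})$ [16]. Surround the spins by disjoint boxes of side proportional to $d$. Griffiths' inequalities give

$$
M^n\le(-1)^nG^-\le\big(M+O(e^{-cd})\big)^n .
$$

The sign $(-1)^n$ cancels the one in $\mathsf T_{n+1,0}$, and (3.4) follows for large $d$. For bounded $d$ it holds because both sides are bounded. This proves (i).

### 3.3 Reduction rule and remainder

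For $x>x'$, the operator $(1-\Lambda_x)e^{-tH}(1+\Lambda_{x'})$ is a sum of four terms. Each contains a factor $(1-S_x)W^\nu e^{-tH}(1+S_{x'})$ with $\nu\in\{0,\pm2\}$, which connects $u<x'$ to $u>x$. Conjugation by $e^{\epsilon u}$ bounds its norm by $O(e^{-\epsilon(x-x')+mt})$.

Take $\epsilon_0=\epsilon/(2m)<1$. If $t\le\epsilon_0d$, then $x-x'\ge d$ and the norm is $O(e^{-\epsilon d/2})$. The product in the opposite order is the adjoint and obeys the same bound. Expanding the product inside (3.2), and applying (i) to each term, proves (ii).

For (iii), we replace $\gamma$ by $H$ in the exponentials of (3.2). Restricting all momenta to $|p|\le1$ costs $O(e^{-cd})$. On this interval $\Lambda_x$ is the continuum sign operator, whose norm is at most $1$, plus an operator with the smooth kernel $2ie^{-i(p-q)x}(\mathcal K-1)/(p-q)$. We split each $e^{-t_jH}$ into two equal factors and expand as follows.

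- Taylor's formula gives
$$e^{-tH/2}=e^{-tp^2/(4\Gamma)}\sum_{l\le N}t^{-l}Q_l(tp^2)+O\big(t^{-N-1}e^{-ctp^2}\big),$$
where the $Q_l$ are polynomials. The term of order $l$ is $O(d^{-l}e^{-cdp^2})$.
- The function $\mathcal K$ is even. For $l\ge1$, its Taylor term of degree $2l$ gives a kernel of degree $2l-1$. Between two factors $e^{-cdp^2}$, this kernel has Hilbert–Schmidt norm $O(d^{-l})$. The Taylor remainder similarly gives $O(d^{-N-1})$.
- In each of the two boundary vectors, the term of order $l$ has norm $O(R^{-l-1/4})$, and the remainder has norm $O(R^{-N-5/4})$.

These bounds do not depend on the $x_j$, which enter only through phases. We multiply the expansions and divide by that of $(\varphi,e^{-RH}\varphi)$, which is of exact order $R^{-1/2}$. The terms of total order above $N$ contribute $O(d^{-N-1})$. In the other terms the momentum cutoff can be removed at exponentially small cost. They are then exactly the Gaussian integrals evaluated in (2.6). Together with (i), this proves (iii). ∎

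## 4 Conclusions

We have shown that every finite-size correction to an interfacial $n$-point function is an explicit differential operator applied to the Brownian bridge result. For the lattice Ising model this is a theorem at every subcritical temperature. The one-kink formula (3.2) is accurate up to exponentially small terms, including for spins at equal height. The first corrections to the four-point functions of [9] are (2.16), (2.19) and (2.20), with the constants (3.7) and no free parameter.

Our lattice estimates hold at fixed temperature, and we have not tracked their constants as $T\to T_c$. For other universality classes, (2.6) and (2.7) rest on the usual field-theoretic representation (2.1) at distinct heights. We have performed no simulations and have not reanalyzed the data of [8, 9], including the fit that [8] reports in support of its profile amplitude. Any comparison at order $1/R$ must use the stiffness $\sinh m$ and a definition of $R$ that is precise on the scale of the lattice spacing.

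## Appendix A Mathematical details

### A.1 The correlation function $G_\diamond$

Let $\mathcal G_2$ refer to the points $(0,\pm\tau)$, and $\mathcal G_3$ to the points $(\eta_1,-\tau),(\eta,0),(\eta_3,\tau)$. By (2.18) and reflection symmetry, $\mathcal G_\diamond=\mathcal G_2-2\mathcal G_3$ and $\mathcal H_\diamond=h_\tau-2\mathcal H_3$ at $\eta_1=\eta_3=0$. With $P=2e^{-\eta^2}/\sqrt\pi$, conditioning on $u(0)=\eta$ gives

$$
\partial_2\mathcal G_3=P\,\mathrm{erf}\Big(r\eta-\frac{r\eta_1}{1-\tau}\Big)\,\mathrm{erf}\Big(r\eta-\frac{r\eta_3}{1-\tau}\Big).
$$

Put $X=PEE'$. At $\eta_1=\eta_3=0$ we find

$$
\partial_2^2\mathcal G_3=2X-2\eta PE^2,\qquad \partial_1\partial_2\mathcal G_3=\partial_2\partial_3\mathcal G_3=-\frac X{1-\tau}.
$$

Conditioning on $u(\pm\tau)=0$, and then using (2.12), gives

$$
\partial_1\partial_3\mathcal G_3=\frac{2\,\mathrm{erf}(\eta/\sqrt\tau)}{\pi(1-\tau)\sqrt\tau}\equiv Q,\qquad \partial_1^2\mathcal G_3=\partial_3^2\mathcal G_3=\frac X{1-\tau^2}-\rho Q,\qquad \rho=\frac{1-\tau}{1+\tau}.
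$$

For the middle point, $\Psi_\pm\propto e^{-\eta^2/2}E$, with $E''=-2r^2\eta E'$. The three ingredients of (2.10) are therefore

$$
\begin{aligned}
\sum_{j,l}\frac{1+\tau_j\tau_l}2\partial_j\partial_l\mathcal G_3&=-\eta PE^2-\frac{2\tau X}{1-\tau^2}+2\tau\rho Q,\\
\sum_j\partial_j^2\mathcal G_3&=-2\eta PE^2+\frac{2(2-\tau^2)X}{1-\tau^2}-2\rho Q,\\
\mathcal E_2&=P\big[E'^2+(2-\eta^2)E^2\big]+\frac{2\eta X}\tau .
\end{aligned}
$$

Substitution gives (2.19).

### A.2 The correlation function $G_\square$

For $s=\pm1$, let $\mathcal G_s$ and $\mathcal H_s$ refer to the two points $(s\eta,-\tau)$ and $(\eta,\tau)$. Applying (2.18) twice gives

$$
\mathcal H_\square=-4\mathcal H_1+2\mathcal H_+-2\mathcal H_- ,
$$

where $\mathcal H_1$ is the one-point correction (2.13). For two points at heights $\mp\tau$ we have

$$
\partial_2\mathcal G=\frac P\kappa\,Y,\qquad P=\frac{2e^{-\chi_2^2}}{\sqrt\pi},\qquad Y=\mathrm{erf}\frac{\chi_1-\rho\chi_2}{\sqrt{1-\rho^2}} .
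$$

Put $\nu=\tau^{s/2}$ and $D=2e^{-\nu^2\chi^2}/\sqrt\pi$. At the points of interest $Y=s\,\mathrm{erf}(\nu\chi)$. Differentiation and (2.12) give

$$
\partial_1\partial_2\mathcal G_s=\frac{PD}{2\sqrt\tau(1-\tau)},\qquad \partial_1^2\mathcal G_s=\partial_2^2\mathcal G_s=-\frac{2\chi PY}{\kappa^2}-\frac{PD}{2\sqrt\tau(1+\tau)} .
$$

For the upper point, $\Psi_+\propto e^{-\eta_2^2/[2(1-\tau)]}$ and $\Psi_-\propto e^{-\eta_2^2/[2(1+\tau)]}Y$. Hence

$$
\eta_2\mathcal E_2=\frac{\chi PY}{\kappa^2}\big[2-(1+3\tau^2)\chi^2\big]+\frac{b_s\,\chi^2PD}{2\sqrt\tau(1+\tau)},\qquad b_+=2\tau,\quad b_-=3\tau-\frac1\tau .
$$

By symmetry $\eta_1\mathcal E_1=\eta_2\mathcal E_2$. Eq. (2.10) then gives

$$
\mathcal H_s=2s\,\mathrm{erf}(\nu\chi)\,\mathcal H_1+\frac{4e^{-(1+\nu^2)\chi^2}}{\pi\sqrt\tau(1+\tau)}\big[C-B\tau+Ab_s\chi^2\big],
$$

from which (2.20) follows.

### A.3 A useful identity

In rescaled momenta, $\mathcal G$ is proportional to the integral of

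$$
\mathcal I=\exp\Big(-\frac12\sum_{j=0}^n\Delta_jk_j^2\Big)\prod_{j=1}^ne^{-iq_j\eta_j}\,\mathrm{PV}\frac{2i}{q_j}.
$$

The total derivative $\sum_j\partial_{k_j}(k_j^3\mathcal I)$ integrates to zero. Write $k_j^3-k_{j-1}^3=q_jN_j$, with $N_j=k_j^2+k_jk_{j-1}+k_{j-1}^2$. Using $q\,\partial_q\mathrm{PV}(1/q)=-\mathrm{PV}(1/q)$, we obtain the following equality of insertions under the integral:

$$
\begin{aligned}
\sum_{j=0}^n\Delta_jk_j^4&\cong3\sum_{j=0}^nk_j^2-\sum_{j=1}^nN_j-i\sum_{j=1}^n\eta_jq_jN_j\\
&=\frac32\,(k_0^2+k_n^2)+\frac12\sum_{j=1}^nq_j^2-i\sum_{j=1}^n\eta_jq_jN_j .
\end{aligned}
$$

The factor $-iq_j$ removes the $j$-th pole, and the integral then factorizes into $\Psi_-\Psi_+$. The momentum $k_{j-1}$ acts on $\Psi_-$ as $-i\partial_\eta$, and $k_j$ acts on $\Psi_+$ as $i\partial_\eta$. Thus $-iq_jN_j$ produces $\mathcal E_j$. Averaging the other terms over $z$ gives

$$
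\sum_{j=0}^n\Delta_j(L_j^4-3L_j^2)\,\mathcal G=-\frac32(L_0^2+L_n^2)\,\mathcal G-\frac12\sum_j\partial_j^2\mathcal G+\sum_j\eta_j\mathcal E_j .
$$

Since $L_0^2+L_n^2=\frac12\sum_{j,l}(1+\tau_j\tau_l)\partial_j\partial_l$, inserting this in (2.8) proves (2.10).
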